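\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\N{\mathbf N}
\newcommand\T{\mathbf T}
\newcommand\dd{\mathop{}\!\mathrm d}
\newcommand\Hausdorff{\mathcal H}
\newcommand\dH{\dd\Hausdorff}
\newcommand\eps{\varepsilon}
\newcommand\symdiff{\mathbin\triangle}
\newcommand\blank{{\mkern2mu\cdot\mkern2mu}}

\DeclareMathOperator\Per{Per}
\DeclareMathOperator\cof{cof}
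\DeclareMathOperator\id{id}
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\norm\lVert\rVert

\numberwithin{equation}{section}

\begin{document}

\title[Capillarity between rough plates]{A short proof of the $\Gamma$-expansion for capillarity between rough plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Consider a liquid of prescribed volume trapped in a narrow gap between two rough plates. Dondl, Pastewka, Sciaraffia, and Wang recently found the $\Gamma$-expansion of its capillary energy to first order in the width of the gap: a wetting term is followed by a weighted perimeter. We give a short proof of their result. The main observation is that, at either order, a negligible error in the volume can be repaired at negligible cost by filling or emptying one box, which is found by the pigeonhole principle. The recovery sequences are then obtained by sampling on a grid and by a single shear. No flows, smooth approximating sets, or implicit function argument for the volume are needed.
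\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A little water between two solids can hold them together. If the solids are rough, the water gathers in patches, whose position and shape result from a competition between the energy of the wetted solid and that of the free liquid surface. When the gap has width of order~$\eps$, the first energy is of order one, whereas the second is carried by a thin meniscus and is of order~$\eps$. Physical models accordingly let the liquid flood the gap up to a threshold width~\cite{Per08}.

In mathematical terms, one minimises Gauss's energy among sets of finite perimeter of given volume~\cite[Chapter~19]{Mag12}, and the separation of the two scales is expressed by a \emph{$\mathit\Gamma$-expansion} in the sense of Anzellotti and Baldo~\cite{AB93}. Thin-domain limits of related energies are studied, for example, in~\cite{BZZ08,MS14}. For the capillary problem the expansion is due to Dondl, Pastewka, Sciaraffia, and Wang~\cite{DPSW26}. They show that the leading term enforces the flooding rule, and that the next one is a weighted perimeter of the flooded region.

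Most of the work in their proof, the only one we know of, goes into recovery sequences with exactly the prescribed volume. At leading order, smooth sets are produced by mollification, the Morse--Sard lemma, and the coarea formula. Their volume is then corrected by a horizontal flow for cylinders and by a vertical flow otherwise, which calls for second-derivative bounds and a smoothing of the gap \cite[Lemma~3.3]{DPSW26}. At first order, a third flow is corrected through the implicit function theorem, and the wetting term is handled by a first variation and the optimality condition on the limiting interface \cite[Lemma~3.6 and Proposition~3.7]{DPSW26}.

We prove the whole expansion (Theorem~\ref{thm:0}, Proposition~\ref{prop:min}, and Theorem~\ref{thm:1}) without these tools. All three volume corrections are replaced by one counting argument, Lemma~\ref{lem:volume}, which applies to arbitrary sets of finite perimeter and uses no derivative of the gap. With the constraint out of the way, the two constructions become direct. The leading term does not couple different vertical lines, so it is recovered by freezing the vertical sections on the cells of a grid. The next term is recovered by a shear whose displacement has mean zero on every vertical segment. Such a shear changes the integral of \emph{any} continuous function of the horizontal variable by~$o(\eps)$, which takes care of the volume and of the wetting term at once.

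Several ideas are retained from~\cite{DPSW26}: the interpolation of the adhesion coefficients across the gap, the pointwise inequalities behind the lower bounds, the use of the bathtub principle \cite[Theorem~1.14]{LL01}, and the horizontal displacement of the interface with the optimal slope. Adjusting a volume by adding or removing a small ball is classical, see Modica~\cite{Mod87}. Lemma~\ref{lem:volume} is an anisotropic variant, in which neither phase needs to contain a ball. Averaging over the translates of a grid is also an old device, see Doob~\cite{Doo53} and, for surface energies, Chambolle~\cite{Cha04}.

Section~\ref{sec:setting} fixes the notation and states the results, and Section~\ref{sec:proofs} contains the proofs. The textbook facts on which we rely are stated in two appendices. We do not revisit the fractal examples or the numerical part of~\cite{DPSW26}.

\section{Mathematical setting and main results}\label{sec:setting}

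Let $d\geq1$, and let $\omega$ be either a bounded open subset of~$\R^d$ or the torus $\T^d=\R^d/\Z^d$. In the second case, the horizontal variable~$x$ always ranges over~$\T^d$, and its first coordinate~$x_1$ is taken in~$[0,1)$. The plates are described by a number $z>0$ and two functions $h_0,h_1\in W^{1,\infty}(\omega)$ of mean zero, and they enclose the region
\[
    \Omega_\eps\coloneqq\bigl\{(x,y)\in\omega\times\R:\eps h_0(x)<y<\eps z+\eps h_1(x)\bigr\}.
\]
The \emph{gap} $g\coloneqq z+h_1-h_0$ satisfies $\inf g>0$. The \emph{relative adhesion coefficients} $\sigma_0,\sigma_1$ of the plates are continuous on~$\omega$, with $\norm{\sigma_j}_{L^\infty}<1$, and the lateral wall carries no energy. The liquid has volume~$\eps a$, where $0<a<z\abs\omega$.

For $(x,t)\in\omega\times[0,1]$ we write
\[
    h\coloneqq(1-t)h_0+th_1,\qquad
    \sigma\coloneqq(t-1)\sigma_0+t\sigma_1,\qquad
    \overline\sigma\coloneqq\sigma_0+\sigma_1=\partial_t\sigma ,
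\]
so that $\norm\sigma_{L^\infty}<1$. For a Borel subset $E$ of $\Omega\coloneqq\omega\times(0,1)$, we put
\[
    V(E)\coloneqq\int_E g(x)\dd x\dd t,\qquad
    B(E)\coloneqq\int_E\overline\sigma(x)\dd x\dd t .
\]
We call $E$ \emph{admissible} if it has finite perimeter in~$\Omega$ and $V(E)=a$. Pulled back by the map $(x,t)\mapsto(x,\eps zt+\eps h(x,t))$ from $\Omega$ to~$\Omega_\eps$, Gauss's energy is the functional of \cite[(2.4)]{DPSW26},
\begin{multline}\label{eq:Fe}
    F_\eps(E)\coloneqq\int_{\partial^*\!E\cap\Omega}\sqrt{\eps^2\abs{g\nu-\eta\nabla_{\!x}h}^2+\eta^2}\dH^d\\
    +\sum_{j=0}^1\int_\omega\chi_E(x,j)\,\sigma_j\sqrt{1+\eps^2\abs{\nabla h_j}^2}\dd x
\end{multline}
for admissible~$E$, and $F_\eps(E)\coloneqq\infty$ for all other sets. Here $(\nu,\eta)\in\R^d\times\R$ is the outer unit normal on the reduced boundary~$\partial^*\!E$, and the traces $\chi_E(x,j)$ are one-sided limits along vertical lines. Any bounded Borel representative of~$\nabla_{\!x}h$ may be used.

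Sets are compared up to null sets, and $E_\eps\to E$ means $\abs{E_\eps\symdiff E}\to0$. Both $V$ and~$B$ are continuous for this convergence, and all $\Gamma$-limits refer to it. The next three statements are Theorem~2.1, Proposition~2.2, and Theorem~2.5 of~\cite{DPSW26}.

Let $\mathcal V$ be the class of sets $E\subset\Omega$ for which there is a finite signed measure~$\mu_E$ with
\[
    \int_E\partial_t\varphi\dd x\dd t=\int\varphi\dd\mu_E,\qquad\varphi\in C_c^\infty(\R^d\times\R).
\]

\begin{theorem}\label{thm:0}
    As $\eps\downarrow0$, the functionals $F_\eps$ $\Gamma$-converge to
    \[
        F^0(E)\coloneqq\abs{\mu_E}(\Omega)+\int_{\partial\Omega}\sigma\dd\mu_E
    \]
    if $E\in\mathcal V$ and $V(E)=a$, and to $F^0(E)\coloneqq\infty$ otherwise.
\end{theorem}

The sets of least limiting energy obey the flooding rule.

\begin{proposition}\label{prop:min}
    Let $\lambda^*\coloneqq\sup\bigl\{\lambda\in\R:\int_{\{\overline\sigma<\lambda g\}}g\dd x<a\bigr\}$. The minimum of~$F^0$ is
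    \[
        m_0\coloneqq\lambda^*a+\int_{\{\overline\sigma<\lambda^*g\}}(\overline\sigma-\lambda^*g)\dd x ,
    \]
    and it is attained exactly at the cylinders $E_0\times(0,1)$ with
    \begin{equation}\label{eq:min}
        \{\overline\sigma<\lambda^*g\}\subset E_0\subset\{\overline\sigma\leq\lambda^*g\},\qquad\int_{E_0}g\dd x=a .
    \end{equation}
\end{proposition}

The meniscus appears at the next order.

\begin{theorem}\label{thm:1}
    As $\eps\downarrow0$, the functionals $\eps^{-1}(F_\eps-m_0)$ $\Gamma$-converge to
    \[
        F^1(E)\coloneqq\int_{\partial^*\!E_0\cap\omega}g(x)\int_0^1\sqrt{1-\sigma(x,t)^2}\dd t\dH^{d-1}(x)
    \]
    if $E=E_0\times(0,1)$, where $E_0$ has finite perimeter in~$\omega$ and satisfies~\eqref{eq:min}, and to $F^1(E)\coloneqq\infty$ otherwise.
\end{theorem}

\begin{remark}
    In~\cite{DPSW26} the two sublevel sets in~\eqref{eq:min} are assumed to have finite perimeter. This ensures that $F^1\not\equiv\infty$, but it plays no part in the proof.

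    The condition on the gap is written there as $g>0$, and is used in the form $\inf g>0$ (see the proof of \cite[Proposition~3.5]{DPSW26}). The uniform bound is necessary for the description of the domain of~$F^1$. Indeed, let $\omega=(0,1)$, $g(x)=x$, $\sigma\equiv0$, $E_0=\bigcup_{i\geq1}(4^{-i},2\cdot4^{-i})$, and $a=\int_{E_0}g$. Keeping finitely many intervals, and lengthening the first to restore the volume, gives cylinders with $F_\eps\leq C\eps$ whose limit has infinite perimeter.
\end{remark}

\section{Proofs}\label{sec:proofs}

Each theorem consists of a lower and an upper bound (Definition~\ref{def:Gamma}). These are Propositions~\ref{prop:liminf0} and~\ref{prop:limsup0} for Theorem~\ref{thm:0}, and Propositions~\ref{prop:liminf1} and~\ref{prop:limsup1} for Theorem~\ref{thm:1}. Throughout, $\eps$ is small and $C$ denotes constants depending only on the data.

We begin by rewriting the energies. Let $N_E(x)$ be the number of jumps of $\chi_E(x,\blank)$ in~$(0,1)$. By Theorem~\ref{thm:slicing} and Fubini's theorem, $E\in\mathcal V$ if, and only if, $N_E\in L^1(\omega)$. In that case almost every vertical section of~$E$ is a finite union of intervals, and $\mu_E$ is obtained by placing the masses $+1$ and~$-1$ at their upper and lower ends and integrating in~$x$. Hence
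\begin{equation}\label{eq:sections}
    \abs{\mu_E}(\Omega)=\int_\omega N_E\dd x,\qquad
    \int_{\partial\Omega}\sigma\dd\mu_E=\sum_{j=0}^1\int_\omega\chi_E(x,j)\,\sigma_j\dd x ,
\end{equation}
and integrating $\partial_t\sigma=\overline\sigma$ over each interval gives
\begin{equation}\label{eq:parts}
    \int_{\partial\Omega}\sigma\dd\mu_E=B(E)-\int_\Omega\sigma\dd\mu_E .
\end{equation}
Thus $F^0=S_0+B$ on the domain of~$F^0$, where
\begin{equation}\label{eq:S0}
    S_0(E)\coloneqq\abs{\mu_E}(\Omega)-\int_\Omega\sigma\dd\mu_E\geq(1-\norm\sigma_{L^\infty})\abs{\mu_E}(\Omega).
\end{equation}
If $E$ has finite perimeter in~$\Omega$, then $\mu_E=\eta\,\Hausdorff^d|_{\partial^*\!E}$ in~$\Omega$. Whatever its volume, we then set
\[
    S_\eps(E)\coloneqq\int_{\partial^*\!E\cap\Omega}\Bigl(\sqrt{\eps^2g^2\abs\nu^2+\eta^2}-\sigma\eta\Bigr)\dH^d .
\]
The integrand is non-negative, and
\begin{equation}\label{eq:S0Se}
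    S_0(E)\leq S_\eps(E)\leq S_0(E)+C\eps\Per(E,\Omega).
\end{equation}
By the triangle inequality, deleting $\nabla_{\!x}h$ from the first integral in~\eqref{eq:Fe} changes it by at most $C\eps\abs{\mu_E}(\Omega)\leq C\eps S_\eps(E)$. Deleting $\nabla h_j$ from the other two changes them by at most~$C\eps^2$. By \eqref{eq:sections} and~\eqref{eq:parts}, what remains is $S_\eps(E)+B(E)$. Therefore, for every admissible~$E$,
\begin{equation}\label{eq:compare}
    \abs{F_\eps(E)-S_\eps(E)-B(E)}\leq C\eps S_\eps(E)+C\eps^2 .
\end{equation}

\begin{proposition}\label{prop:liminf0}
    If $E_\eps\to E$, then $\liminf_{\eps\downarrow0}F_\eps(E_\eps)\geq F^0(E)$.
\end{proposition}

\begin{proof}
    We may pass to a sequence along which $F_\eps(E_\eps)$ is bounded and tends to the lower limit. Then $V(E)=a$, and \eqref{eq:S0Se} and~\eqref{eq:compare} give
    \[
        F_\eps(E_\eps)\geq(1-C\eps)S_0(E_\eps)+B(E_\eps)-C\eps^2 .
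    \]
    So $\abs{\mu_{E_\eps}}(\Omega)$ is bounded, by~\eqref{eq:S0}. Since
    \[
        S_0(E_\eps)=\int_\Omega(1-\sigma)\dd\mu_{E_\eps}^++\int_\Omega(1+\sigma)\dd\mu_{E_\eps}^- ,
    \]
    lower semicontinuity (Lemma~\ref{lem:lsc}) yields $E\in\mathcal V$ and $\liminf S_0(E_\eps)\geq S_0(E)$. Finally, $B(E_\eps)\to B(E)$.
\end{proof}

The following lemma deals with the volume constraint in both theorems.

\begin{lemma}\label{lem:volume}
    Let $\beta\in\{0,1\}$, and let $E_\eps$ be sets of finite perimeter in~$\Omega$ with $V(E_\eps)=a+o(\eps^\beta)$. Then there are admissible sets $E'_\eps$ such that
    \[
        \abs{E'_\eps\symdiff E_\eps}=o(\eps^\beta),\qquad S_\eps(E'_\eps)\leq S_\eps(E_\eps)+o(\eps^\beta).
    \]
\end{lemma}

\begin{proof}
    Put $\delta\coloneqq\abs{V(E_\eps)-a}$. Choose integers $n=n(\eps)\to\infty$ so slowly that $n^2\delta=o(\eps^\beta)$, and let $k\coloneqq\lceil n\eps^{-\beta}\rceil$. Then $nk\delta\to0$, so for small~$\eps$
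    \[
        nk\delta\leq\min\{a,V(\Omega)-a\}.
    \]
    Cut $\omega$ into $k$ parts of equal measure by hyperplanes $\{x_1=\mathrm{const}\}$, and cut $(0,1)$ into $n$ equal intervals. This divides $\Omega$ into $nk$ cells.

    If $V(E_\eps)\leq a$, then $V(\Omega\setminus E_\eps)\geq nk\delta$, so some cell~$Q$ has $V(Q\setminus E_\eps)\geq\delta$. By continuity, there is an~$r$ such that $R\coloneqq Q\cap\{x_1<r\}$ has $V(R\setminus E_\eps)=\delta$, and we take $E'_\eps\coloneqq E_\eps\cup R$. If $V(E_\eps)>a$, the same argument gives an~$R$ with $V(R\cap E_\eps)=\delta$, and we take $E'_\eps\coloneqq E_\eps\setminus R$. In both cases $V(E'_\eps)=a$ and $\abs R\leq\abs\omega/(nk)=o(\eps^\beta)$.

    Inside~$\Omega$, the boundary of~$R$ consists of at most two vertical faces, of area at most~$C/n$, and two horizontal faces, of area at most~$\abs\omega/k$. For either orientation, the integrand of~$S_\eps$ is $\eps g$ on the former and at most~$2$ on the latter. As this integrand is non-negative everywhere, Theorem~\ref{thm:union} gives
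    \[
        S_\eps(E'_\eps)\leq S_\eps(E_\eps)+C\Bigl(\frac\eps n+\frac1k\Bigr)\leq S_\eps(E_\eps)+\frac{C\eps^\beta}{n}.\qedhere
    \]
\end{proof}

\begin{proposition}\label{prop:limsup0}
    If $F^0(E)<\infty$, then there are sets $E'_\eps\to E$ with
    \[
        \limsup_{\eps\downarrow0}F_\eps(E'_\eps)\leq F^0(E).
    \]
\end{proposition}

\begin{proof}
    Record the vertical sections of~$E$ in the integrable function
    \[
        U(x)\coloneqq\bigl(\chi_E(x,\blank),N_E(x),\chi_E(x,0),\chi_E(x,1)\bigr)\in L^1(0,1)\times\R^3 ,
    \]
    which is zero outside~$\omega$. For $k\in\N$ and $\xi\in[0,1)^d$, let $p_{k,\xi}(x)\coloneqq(\lfloor kx-\xi\rfloor+\xi)/k$, with the integer part taken in each coordinate. For fixed~$x$ and uniformly distributed~$\xi$, the difference $x-p_{k,\xi}(x)$ is uniformly distributed in $[0,1/k)^d$. By Fubini's theorem and the continuity of translations in~$L^1$,
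    \[
        \int_{[0,1)^d}\norm{U\circ p_{k,\xi}-U}_{L^1}\dd\xi=\int_{[0,1)^d}\norm{U(\blank-\xi/k)-U}_{L^1}\dd\xi\to0
    \]
    as $k\to\infty$. Moreover, for almost every~$\xi$, the function $N_E$ is finite on the grid $(\Z^d+\xi)/k$. We pick shifts $\xi_k$ with this property such that $p_k\coloneqq p_{k,\xi_k}$ satisfies $U\circ p_k\to U$ in~$L^1$, and define
    \[
        E^k\coloneqq\{(x,t)\in\Omega:(p_k(x),t)\in E\}.
    \]
    This is a finite union of boxes intersected with~$\Omega$, so it has finite perimeter in~$\Omega$. Its sections over~$\omega$ are recorded by $U\circ p_k$. Hence $E^k\to E$, and $(S_0+B)(E^k)\to F^0(E)$ by \eqref{eq:sections} and~\eqref{eq:parts}.

    Let $k(\eps)\to\infty$ so slowly that $\eps\Per(E^{k(\eps)},\Omega)\to0$. Then $V(E^{k(\eps)})\to a$, and $(S_\eps+B)(E^{k(\eps)})\to F^0(E)$ by~\eqref{eq:S0Se}. It remains to apply Lemma~\ref{lem:volume} with $\beta=0$, followed by~\eqref{eq:compare}.
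\end{proof}

Next we identify the minimisers of~$F^0$ by the bathtub argument.

\begin{proof}[Proof of Proposition~\ref{prop:min}]
    The number $\lambda^*$ is finite, since $\overline\sigma/g$ is bounded and $0<a<\int_\omega g$. Put $f\coloneqq\overline\sigma-\lambda^*g$. Letting $\lambda$ tend to~$\lambda^*$ from either side gives $\int_{\{f<0\}}g\leq a\leq\int_{\{f\leq0\}}g$, so there are sets satisfying~\eqref{eq:min}. Whenever $V(E)=a$,
    \begin{equation}\label{eq:bathtub}
        B(E)=\lambda^*a+\int_Ef\dd x\dd t\geq\lambda^*a+\int_{\{f<0\}}f\dd x=m_0 ,
    \end{equation}
    with equality exactly when $\{f<0\}\times(0,1)\subset E\subset\{f\leq0\}\times(0,1)$. By \eqref{eq:sections} and~\eqref{eq:S0}, we also have $S_0(E)\geq0$, with equality exactly when $N_E=0$ almost everywhere, that is, when $E$ is a cylinder. The claim follows from $F^0=S_0+B$.
\end{proof}

\begin{proposition}\label{prop:liminf1}
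    If $E_\eps\to E$, then $\liminf_{\eps\downarrow0}\eps^{-1}(F_\eps(E_\eps)-m_0)\geq F^1(E)$.
\end{proposition}

\begin{proof}
    Again we may suppose that the quotients are bounded and tend to the lower limit. Then $F^0(E)\leq m_0$ by Proposition~\ref{prop:liminf0}, so $E=E_0\times(0,1)$ with $E_0$ as in~\eqref{eq:min}. Let $w\coloneqq g\sqrt{1-\sigma^2}$. By the Cauchy--Schwarz inequality,
    \[
        \eps w\abs\nu+\sigma\eta\leq\sqrt{\eps^2g^2\abs\nu^2+\eta^2}.
    \]
    Together with \eqref{eq:compare} and~\eqref{eq:bathtub}, this gives
    \[
        \frac{F_\eps(E_\eps)-m_0}{\eps}\geq(1-C\eps)\frac{S_\eps(E_\eps)}\eps-C\eps\geq(1-C\eps)\int_\Omega w\dd\abs{D_x\chi_{E_\eps}}-C\eps .
    \]
    As $\inf w>0$, Lemma~\ref{lem:lsc} shows that $D_x\chi_E=D\chi_{E_0}\otimes\dd t$ is a finite measure in~$\Omega$, so that $E_0$ has finite perimeter in~$\omega$. By the same lemma, the lower limit is at least $\int_\Omega w\dd\abs{D_x\chi_E}=F^1(E)$.
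\end{proof}

\begin{proposition}\label{prop:limsup1}
    If $F^1(E)<\infty$, then there are sets $E'_\eps\to E$ with
    \[
        \limsup_{\eps\downarrow0}\eps^{-1}\bigl(F_\eps(E'_\eps)-m_0\bigr)\leq F^1(E).
    \]
\end{proposition}

\begin{proof}
    Write $E=E_0\times(0,1)$, and let $\nu_0$ be the outer normal of~$E_0$. In $\omega\times\R$, the cylinder $Z\coloneqq E_0\times\R$ has normal $(\nu_0,0)$ and surface measure $\rho\coloneqq\Hausdorff^{d-1}|_{\partial^*\!E_0\cap\omega}\otimes\dd t$.

    Fix $P\in C_c^\infty(\Omega;\R^d)$, and choose $W\in C_c^\infty(\omega\times\R;\R^d)$ such that
    \begin{equation}\label{eq:W}
        \partial_tW=P\quad\text{in }\Omega,\qquad\int_0^1W(x,t)\dd t=0\quad\text{for all }x\in\omega .
    \end{equation}
    For instance, subtract from $\int_0^tP(x,s)\dd s$ its mean over $t\in(0,1)$, and cut off in~$t$ outside~$[0,1]$. For small~$\eps$, the shear
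    \[
        \psi_\eps(x,t)\coloneqq(x+\eps W(x,t),t)
    \]
    is a diffeomorphism of $\omega\times\R$ which maps $\Omega$ onto itself. Put $Z_\eps\coloneqq\psi_\eps(Z)$ and $E_\eps\coloneqq Z_\eps\cap\Omega$. Since $\psi_\eps\to\id$ in~$C^1$, we have $E_\eps\to E$. The matrix $\nabla\psi_\eps$ is block triangular, and
    \begin{equation}\label{eq:normal}
        (\cof\nabla\psi_\eps)(\nu_0,0)=(\nu_\eps,-\eps\,\partial_tW\cdot\nu_\eps),\qquad\nu_\eps\coloneqq\cof(\id+\eps\nabla_{\!x}W)\,\nu_0 ,
    \end{equation}
    where $\nu_\eps\to\nu_0$ uniformly. Changing variables (Theorem~\ref{thm:diffeo}) and using dominated convergence, we find
    \begin{equation}\label{eq:J}
        \lim_{\eps\downarrow0}\frac{S_\eps(E_\eps)}{\eps}=J(P)\coloneqq\int_\Omega\Bigl(\sqrt{g^2+(P\cdot\nu_0)^2}+\sigma P\cdot\nu_0\Bigr)\dd\rho .
    \end{equation}

    The same formula~\eqref{eq:normal} controls the bulk terms. Let $\varphi$ be bounded and continuous on~$\omega$, and let $\theta(t)\coloneqq\min\{\max\{t,0\},1\}$. The function $\chi_{Z_\eps}-\chi_Z$ has compact support in $\omega\times\R$, and its $t$-derivative is the measure $-\eta\,\Hausdorff^d|_{\partial^*\!Z_\eps}$. We test it with $\varphi(x)\theta(t)$, as we may by mollifying the two factors, and obtain
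    \[
        \int_{E_\eps}\varphi-\int_E\varphi=\int_{\partial^*\!Z_\eps}\varphi\,\theta\,\eta\dH^d=-\eps\int\varphi(x+\eps W)\,\theta\,\partial_tW\cdot\nu_\eps\dd\rho .
    \]
    The last integral tends to $\int\varphi\,\theta\,\partial_tW\cdot\nu_0\dd\rho$. This is zero, because $\varphi$ and~$\nu_0$ do not depend on~$t$, while $\int_\R\theta\,\partial_tW\dd t=-\int_0^1W\dd t=0$ by~\eqref{eq:W}. The choices $\varphi=g$ and $\varphi=\overline\sigma$ give
    \[
        V(E_\eps)=a+o(\eps),\qquad B(E_\eps)=m_0+o(\eps).
    \]
    Lemma~\ref{lem:volume} with $\beta=1$ now provides admissible sets $E'_\eps\to E$ with $B(E'_\eps)=m_0+o(\eps)$ and, by~\eqref{eq:J}, $S_\eps(E'_\eps)\leq\eps J(P)+o(\eps)$. From~\eqref{eq:compare} we deduce
    \[
        \limsup_{\eps\downarrow0}\eps^{-1}\bigl(F_\eps(E'_\eps)-m_0\bigr)\leq J(P).
    \]

    Finally, $J$ is Lipschitz continuous on $L^1(\Omega,\rho;\R^d)$, in which $C_c^\infty(\Omega;\R^d)$ is dense. At the bounded field $P^*\coloneqq-g\sigma(1-\sigma^2)^{-1/2}\nu_0$ its value is
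    \[
        J(P^*)=\int_\Omega g\sqrt{1-\sigma^2}\dd\rho=F^1(E).
    \]
    We let $P\to P^*$ and take a diagonal family.
\end{proof}

\appendix

\section{The notion of \texorpdfstring{$\Gamma$}{Gamma}-convergence}

We use the sequential characterisation, see \cite[Proposition~8.1]{DM93}.

\begin{definition}[$\Gamma$-convergence]\label{def:Gamma}
    Functionals $G_\eps$ on a metric space $\Gamma$-converge to~$G$ as $\eps\downarrow0$ if, at every point~$u$,
    \begin{itemize}
        \item $\liminf_{\eps\downarrow0}G_\eps(u_\eps)\geq G(u)$ for every family $u_\eps\to u$;
        \item $\limsup_{\eps\downarrow0}G_\eps(u_\eps)\leq G(u)$ for some family $u_\eps\to u$.
    \end{itemize}
\end{definition}

The second condition is automatic when $G(u)=\infty$. Otherwise, by a diagonal argument, it is enough to verify it with $G(u)+\delta$ in place of~$G(u)$, for each $\delta>0$.

\section{Sets of finite perimeter}

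The following standard facts are the only results from geometric measure theory used above, apart from the Gauss--Green formula.

\begin{theorem}[{Slicing, cf.~\cite[Section~3.11]{AFP00}}]\label{thm:slicing}
    For a Borel set $E\subset\Omega$, let $N_E(x)$ be the perimeter in $(0,1)$ of the section $\{t:(x,t)\in E\}$. Then $N_E$ is measurable, and $D_t\chi_E$ is a finite measure in~$\Omega$ if, and only if, $N_E\in L^1(\omega)$. In that case $\abs{D_t\chi_E}(\Omega)=\int_\omega N_E\dd x$. If $N_E(x)<\infty$, the section is equivalent to a finite union of intervals with disjoint closures, having $N_E(x)$ endpoints in~$(0,1)$.
\end{theorem}

\begin{theorem}[{Set operations, cf.~\cite[Theorem~16.3]{Mag12}}]\label{thm:union}
    Let $E$ and $R$ have finite perimeter in~$\Omega$, and let $E'$ be $E\cup R$ or $E\setminus R$. Then $E'$ has finite perimeter in~$\Omega$. Moreover, $\Hausdorff^d$-almost every point of $\partial^*\!E'\cap\Omega$ lies either in~$\partial^*\!E$, with the same normal, or in~$\partial^*\!R$, with the same normal up to sign.
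\end{theorem}

\begin{theorem}[{Change of variables, cf.~\cite[Section~17.1]{Mag12}}]\label{thm:diffeo}
    Let $\psi$ be a smooth orientation-preserving diffeomorphism of an open set~$A$ onto itself, and let $Z$ have locally finite perimeter in~$A$, with outer normal~$\mathbf n_Z$. Then $\psi(Z)$ has locally finite perimeter in~$A$, and
    \[
        \int_{\partial^*\psi(Z)\cap A}H(\blank,\mathbf n_{\psi(Z)})\dH^d=\int_{\partial^*\!Z\cap A}H\bigl(\psi,(\cof\nabla\psi)\,\mathbf n_Z\bigr)\dH^d
    \]
    for every Borel function~$H$ which is positively one-homogeneous in its second argument and for which either side is defined. Here $\cof M=(\det M)M^{-\top}$.
\end{theorem}

\begin{lemma}[Lower semicontinuity]\label{lem:lsc}
    Let $D$ stand for $D_x$ or~$D_t$. Suppose that $E_k\to E$ and that the measures $\mu_k\coloneqq D\chi_{E_k}$ have uniformly bounded total variation in~$\Omega$. Then $\mu\coloneqq D\chi_E$ is a finite measure in~$\Omega$, and
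    \[
        \int_\Omega w\dd\abs\mu\leq\liminf_{k\to\infty}\int_\Omega w\dd\abs{\mu_k}
    \]
    for every bounded continuous $w\geq0$. For $D=D_t$, the same inequality holds for the positive parts and for the negative parts.
\end{lemma}

\begin{proof}
    The $\mu_k$ converge to~$\mu$ as distributions, hence weakly$^*$ as measures. The integral $\int w\dd\abs\mu$ is the supremum of the weakly$^*$ continuous functionals $\int w\varphi\cdot\dd\mu$ over continuous, compactly supported~$\varphi$ with $\abs\varphi\leq1$. For $\mu^\pm$, restrict the supremum to $0\leq\pm\varphi\leq1$.
\end{proof}

\end{document}
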